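\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3.5cm,bottom=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[A Tracy--Widom law for the Baker--Forrester gas]
{Incomplete Baker--Forrester integrals and a multi-component Tracy--Widom law for every coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Baker--Forrester constant terms are the normalizations of a log-gas with several components.
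We determine the distribution of the largest particle of this gas, for $p$ components of size $n$,
Gaussian weight and arbitrary real coupling $c>0$. We obtain two results:
(i) for every $n$, the distribution function equals the probability that an explicit diffusion of
$p$ particles does not explode;
(ii) as $n\to\infty$, the rescaled largest particle converges to a law $\Phi_{p,c}$, which for $p=1$
is the Tracy--Widom law with $\beta=2c+2$.
For $p\geq 2$ such a limit was known at $c=1/2$ and $c=1$, where the gas has a random matrix model.
Our proof uses no matrix model.
\end{abstract}

\maketitle

\section{Introduction}\label{s-intr}

Selberg's integral of 1944 \cite{Selberg} has as a limiting case the Mehta integral
\begin{equation}\label{Mehta}
\int_{\RR^N}e^{-|x|^2/2}\prod_{1\leq i<j\leq N}|x_i-x_j|^{2c}\,\dd x
=(2\pi)^{N/2}\prod_{j=1}^N\frac{\Gamma(1+jc)}{\Gamma(1+c)},
\end{equation}
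see \cite{FW} for its history. The integrand is the density of the Gaussian $\beta$-ensemble
with $\beta=2c$. Restricting each variable to $x_i\leq\lambda$ gives an incomplete integral,
which is the distribution function of the largest particle. It has no product formula, but it has a
limit as $N\to\infty$. Tracy and Widom \cite{TW1,TW2} found the limit for $\beta=1,2,4$.
In 2011, Ram\'irez, Rider and Vir\'ag \cite{RRV} found it for all $\beta>0$, as the
non-explosion probability of a Riccati diffusion. Their starting point was the tridiagonal matrix
model of Dumitriu and Edelman \cite{DE}.

In the Calogero--Sutherland model with internal degrees of freedom, the particles are divided into
components, and the exponent $c$ is raised to $c+1$ inside a component.
Forrester \cite{For} and Baker and Forrester \cite{BF} were led by this model to conjecture
product formulas for constant terms of the shape
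\begin{equation}\label{q-BF}
\prod_{i=1}^{N}(x_0/x_i;q)_a(qx_i/x_0;q)_b
\prod_{1\leq i<j\leq N}(x_i/x_j;q)_{c+\chi(i\sim j)}(qx_j/x_i;q)_{c+\chi(i\sim j)},
\end{equation}
where $\chi(i\sim j)$ is $1$ if $i$ and $j$ lie in the same component and $0$ otherwise.
K\'arolyi, Nagy, Petrov and Volkov \cite{KNPV} settled the case in which only one component has
more than one particle, and Zhou \cite{Zhou} the multi-component conjecture.
Xin and Zhou \cite{XZ} inserted a complete symmetric function and a Macdonald polynomial into the
former identity, and Huang, Jiang and Zhou \cite{HJZ} reached insertions of AFLT type.
These results give the normalization of the gas and averages of polynomials.
They do not give the law of an individual particle. In this paper we find that law for the largest
particle, in the Gaussian form of \eqref{q-BF} at $q=1$.

For positive integers $p,n$ and a real number $c>0$, denote
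\[
N=pn,\qquad \theta=1+pc,\qquad I_a=\{(a-1)n+1,\dots,an\}\quad(1\leq a\leq p),
\]
and
\begin{equation}\label{def-f}
f(x)=\prod_{a=1}^p\ \prod_{i<j\in I_a}(x_i-x_j).
\end{equation}
The \emph{Baker--Forrester gas} is the probability measure on $\RR^N$ with density proportional to
\begin{equation}\label{gas}
f(x)^2\,e^{-|x|^2/2}\prod_{1\leq i<j\leq N}|x_i-x_j|^{2c}.
\end{equation}
Let $M_n$ be its largest particle, and put
\[
\xi_n=n^{1/6}\big(\theta^{-1/2}M_n-2\sqrt n\,\big).
\]

Recently, Rider and Valk\'o \cite{RV} discovered that for $c=1/2$ and $c=1$ the positions of the
particles in \eqref{gas} are the eigenvalues of a real or complex block tridiagonal matrix.
They described the edge limit of these matrices by a random differential operator and by coupled
diffusions. The blocks are $p\times p$ matrices over $\RR$ or $\mathbb{C}$, so the construction
is tied to these couplings.

For $0\leq\eta\leq1$ and independent standard Brownian motions $B_1,\dots,B_p$, consider the system
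\begin{multline}\label{SDE}
\dd W_a=\sqrt{\frac{2(1+\eta W_a)}{\theta}}\,\dd B_a\\
+\bigg(W_a^2-\tau(1+\eta W_a)
+\frac{c}{\theta}\sum_{b\neq a}\frac{2+\eta W_a+\eta W_b}{W_a-W_b}\bigg)\dd\tau,
\qquad 1\leq a\leq p,
\end{multline}
on the set $W_1\geq\dots\geq W_p\geq-1/\eta$, where the last condition is void for $\eta=0$.
The solution is constructed in Subsection~\ref{sec-diff}. It exists up to an explosion time
$\zeta\leq\infty$. Let $Q_\eta(\tau,w)$ be the probability that the solution started from $w$ at
time $\tau$ has $\zeta=\infty$, and write $\one=(1,\dots,1)$.

Our first theorem is an exact formula for the incomplete integral of \eqref{gas}.

\begin{theorem}\label{thm-exact}
Let $p,n\geq1$, $c>0$ and $\eta=n^{-1/3}$. Then for all real $\tau$,
\[
\PP(\xi_n\leq\tau)=Q_\eta\big(\tau,-\eta^{-1}\one\big).
\]
\end{theorem}

Note that the left-hand side is a $pn$-fold integral, while the right-hand side involves $p$
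particles and depends on $n$ only through $\eta$. We have not found this formula in the literature
even for $p=1$.

For $\eta=0$ the system \eqref{SDE} becomes
\begin{equation}\label{SDE0}
\dd W_a=\sqrt{2/\theta}\,\dd B_a
+\bigg(W_a^2-\tau+\frac{2c}{\theta}\sum_{b\neq a}\frac{1}{W_a-W_b}\bigg)\dd\tau .
\end{equation}
Our second theorem is the edge limit for every number of components and every coupling.

\begin{theorem}\label{thm-limit}
Let $p\geq1$ and $c>0$. The limit
\[
\Phi_{p,c}(\tau)=\lim_{K\to\infty}Q_0(\tau,-K\one)
\]
exists and is a continuous probability distribution function, and for all real $\tau$,
\[
\lim_{n\to\infty}\PP(\xi_n\leq\tau)=\Phi_{p,c}(\tau).
\]
Moreover, $\PP(\xi_n>\tau)\leq Ce^{-k\tau}$ for all $n$ and $\tau$, where $C,k>0$ depend only
on $p$ and $c$.
\end{theorem}

Note that for $p=1$ the gas is the Gaussian $\beta$-ensemble with $\beta=2\theta$, and
\eqref{SDE0} is the Riccati diffusion of \cite{RRV} up to sign.
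Riccati diffusions with Dyson repulsion were introduced by Bloemendal and Vir\'ag \cite{BV2}
for spiked random matrices, and they are the coupled diffusions of \cite{RV}.
For $c=1/2$ and $c=1$, the results of \cite{RV} also cover the other particles near the edge.
We treat only the largest particle, and only components of equal size.

The method is to deform the incomplete integral by $p$ spike variables and to show that the
deformation solves a parabolic equation. The idea that spikes turn an edge distribution into the
solution of such an equation is due to Bloemendal and Vir\'ag \cite{BV1}; see Rumanov \cite{Rum}
for the relation with quantum Painlev\'e equations. Since we have no matrix, we define the spikes
with the Dunkl heat kernel. Dunkl operators were applied to multi-component ground states by Baker
and Forrester \cite{BF2}. The proof has four steps.

\begin{enumerate}
\item \textbf{Deformation.}
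We apply the Dunkl heat kernel to the function which equals $f$ on $\{\max x_i\leq\lambda\}$ and
vanishes elsewhere, and divide by $f$. The result $V(\lambda,y)$ satisfies
$V(\lambda,0)=\PP(M_n\leq\lambda)$. See Lemma~\ref{lem-V}.

\item \textbf{A closed equation.}
Since $f$ has the least degree allowed by its symmetry, $V$ satisfies a second-order equation with
exchange terms. When only one $y_i$ in each component is nonzero, the exchange terms disappear and a
scalar equation in $p$ variables remains. See Proposition~\ref{prop-PDE}.

\item \textbf{A uniform estimate.}
Whether \eqref{SDE} explodes is decided by time $T$, up to a probability that is exponentially
small in $T$, uniformly in $\eta$. See Proposition~\ref{prop-decide}.

\item \textbf{Passage to the limit.}
It\^o's formula and Step (3) give Theorem~\ref{thm-exact}. Letting $\eta\to0$ on finite time
intervals gives Theorem~\ref{thm-limit}.
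\end{enumerate}

The paper is arranged in the same order. Section~\ref{sec-notation} fixes notation, and
Section~\ref{sec-tools} collects what we need about Dunkl operators and about the system \eqref{SDE}.
Section~\ref{sec-spike} contains Steps (1) and (2), and Section~\ref{sec-uniform} contains Step (3).
Theorems~\ref{thm-exact} and~\ref{thm-limit} are proved in Sections~\ref{sec-proof1}
and~\ref{sec-proof2} respectively.

\section{Basic notation}\label{sec-notation}

The numbers $p$ and $c$ are fixed throughout. The letter $C$ denotes a constant which may change
from line to line. For $x\in\RR^N$, let $x^{\downarrow}$ be the decreasing rearrangement of $x$.
Inequalities between vectors are meant coordinatewise.

We call $I_1,\dots,I_p$ the blocks. Let $\sigma_{ij}$ be the operator that interchanges $x_i$ and
$x_j$. A function $g$ is \emph{block alternating} if $\sigma_{ij}g=-g$ whenever $i\neq j$ lie in the
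same block. A block alternating polynomial or entire function is divisible by $f$, which has degree
\[
d=N(n-1)/2.
\]
In particular, a block alternating polynomial of degree less than $d$ is zero, and one of degree $d$
is a multiple of $f$.

Write $\partial_i=\partial/\partial x_i$ and
\[
p_1=\sum_i x_i,\qquad \cT=\sum_i\partial_i,\qquad \cE=\sum_ix_i\partial_i,\qquad
\cK=\sum_ix_i^2\partial_i,\qquad \gamma=1+c(N-1).
\]
The same symbols are used for these operators in other sets of variables. Logarithmic
differentiation of \eqref{def-f} gives
\begin{equation}\label{f-eigen}
\cT f=0,\qquad \cE f=df,\qquad \cK f=(n-1)p_1f.
\end{equation}
Finally, let $\varpi(x)$ be the multiple of $\prod_{i<j}|x_i-x_j|^{2c}$ for which
$e^{-|x|^2/2}\varpi(x)$ is a probability density on $\RR^N$.

\section{Main tools}\label{sec-tools}

Our two tools are Dunkl operators and diffusions with logarithmic repulsion. They are the subjects
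of Subsections~\ref{sec-dunkl} and~\ref{sec-diff} respectively.

\subsection{Dunkl operators}\label{sec-dunkl}

The Dunkl operators \cite{Dunkl1} are
\[
D_i=\partial_i+c\sum_{j\neq i}\frac{1-\sigma_{ij}}{x_i-x_j},\qquad 1\leq i\leq N.
\]
They commute, they lower the degree of a polynomial, and they are permuted by $\mathfrak{S}_N$.
They satisfy $\sum_iD_i=\cT$ and $[D_i,x_i]=1+c\sum_{j\neq i}\sigma_{ij}$.
The Dunkl Laplacian $\cD=\sum_iD_i^2$ satisfies $[\cD,x_i]=2D_i$ and
\begin{equation}\label{Laplacian}
\cD=\sum_i\partial_i^2
+2c\sum_{i<j}\bigg(\frac{\partial_i-\partial_j}{x_i-x_j}-\frac{1-\sigma_{ij}}{(x_i-x_j)^2}\bigg).
\end{equation}
These facts and the next proposition can be found in the survey \cite{Ros2}. Part (2) is due to
R\"osler \cite{Ros1} and part (3) to Dunkl \cite{Dunkl2}.

\begin{prop}\label{prop-kernel}
There is an entire function $E(x,y)$ on $\mathbb{C}^N\times\mathbb{C}^N$ with the following
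properties.
\begin{enumerate}
\item $D_i^xE=y_iE$ and $E(x,y)=E(y,x)$. Also $E(tx,y)=E(x,ty)$ for scalars $t$, and
$E(\sigma x,\sigma y)=E(x,y)$ for $\sigma\in\mathfrak{S}_N$.
\item For $x\in\RR^N$ there is a probability measure $m_x$ on the convex hull of $\mathfrak{S}_Nx$
such that $E(x,y)=\int e^{\langle\xi,y\rangle}\dd m_x(\xi)$.
\item If $g$ is a polynomial with $\cD g=0$, then
$\int_{\RR^N}g(x)E(x,y)e^{-|x|^2/2}\varpi(x)\,\dd x=e^{|y|^2/2}g(y)$.
\end{enumerate}
\end{prop}

Denote $\Lambda=\sum_iD_ix_iD_i$. We need the following operator identities.

\begin{lem}\label{lem-op}
We have
\begin{equation}\label{op1}
\sum_ix_iD_ix_i=\cK+\gamma p_1,\qquad \sum_i(x_iD_i+D_ix_i)=2\cE+N\gamma,
\end{equation}
\begin{equation}\label{op2}
\sum_i(x_iD_i^2+D_i^2x_i)=2\Lambda,
\end{equation}
and
\begin{equation}\label{op3}
\Lambda=\sum_i(x_i\partial_i^2+\partial_i)
+c\sum_{i<j}\bigg(2\,\frac{x_i\partial_i-x_j\partial_j}{x_i-x_j}
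-\frac{x_i+x_j}{(x_i-x_j)^2}(1-\sigma_{ij})\bigg).
\end{equation}
\end{lem}

\begin{proof}
By the definition of $D_i$,
\[
\sum_ix_iD_i=\cE+c\sum_{i<j}(1-\sigma_{ij}),\qquad
\sum_ix_i^2D_i=\cK+c\sum_{i<j}(x_i+x_j)(1-\sigma_{ij}).
\]
Together with the formula for $[D_i,x_i]$, these give \eqref{op1}. The difference of the two sides
of \eqref{op2} is
\[
\sum_i[D_i,[D_i,x_i]]=c\sum_{i<j}[D_i+D_j,\sigma_{ij}]=0.
\]
By $[\cD,x_i]=2D_i$, \eqref{op2} and \eqref{op1},
\[
4\Lambda=\Big[\cD,\sum_ix_iD_ix_i\Big]=[\cD,\cK]+2\gamma\cT .
\]
We compute $[\cD,\cK]$ from \eqref{Laplacian}, using
$[\partial_i^2,\cK]=4x_i\partial_i^2+2\partial_i$ and
\begin{align*}
\Big[\frac{\partial_i-\partial_j}{x_i-x_j},\cK\Big]
&=4\,\frac{x_i\partial_i-x_j\partial_j}{x_i-x_j}-\partial_i-\partial_j,\\
\Big[\frac{1-\sigma_{ij}}{(x_i-x_j)^2},\cK\Big]
&=\frac{2(x_i+x_j)}{(x_i-x_j)^2}(1-\sigma_{ij}).
\end{align*}
This yields \eqref{op3}.
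\end{proof}

\subsection{Diffusions with logarithmic repulsion}\label{sec-diff}

In this subsection we construct the solution of \eqref{SDE} and prove four pathwise properties.

We first make the noise additive. For $x\geq-2/\eta$ put
\[
r=1+\eta x/2,\qquad w=x+\eta x^2/4=x(1+r)/2 .
\]
The map $x\mapsto w$ is an increasing bijection onto $\{w\geq-1/\eta\}$, and
\begin{equation}\label{xw}
1+\eta w=r^2,\qquad w\geq x,\qquad w^2\geq rx^2 .
\end{equation}
Let $\alpha=(1/2+c(p-1))/\theta$, so that $0<\alpha<1$, and define
\[
b_\eta(\tau,x)=\frac{w^2-\tau r^2-\alpha\eta}{r}.
\]
Consider the system
\begin{equation}\label{SDEX}
\dd X_a=\sqrt{2/\theta}\,\dd B_a
+\bigg(b_\eta(\tau,X_a)
+\frac{c}{\theta}\sum_{b\neq a}\Big(\frac{2}{X_a-X_b}+\frac{\eta}{r_a+r_b}\Big)\bigg)\dd\tau
\end{equation}
on the chamber $X_1\geq\dots\geq X_p\geq-2/\eta$, where $r_a=1+\eta X_a/2$.
By It\^o's formula, $W_a=X_a+\eta X_a^2/4$ then satisfies \eqref{SDE}. This is what we mean by a
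solution of \eqref{SDE}.

For $\eta=0$ we have $b_0=x^2-\tau$. For $\eta>0$,
\[
b_\eta=\frac{\eta^{-2}-\alpha\eta}{r}+\frac{r^3-2r}{\eta^2}-\tau r,
\]
and $\eta^{-2}-\alpha\eta>0$. So the drift of $X_a$ is $\partial_a\Psi(X)$ plus a polynomial in
$\tau$ and $X_a$, where
\[
\Psi=\frac{2c}{\theta}\sum_{a<b}\big(\log(X_a-X_b)+\log(r_a+r_b)\big)
+\frac{2(\eta^{-2}-\alpha\eta)}{\eta}\sum_a\log r_a,
\]
and the last sum is omitted for $\eta=0$. Without the polynomial part, \eqref{SDEX} is, up to an
affine change of variable, the equation of a radial Dunkl process with positive multiplicities.
Its type is $A_{p-1}$ for $\eta=0$ and $B_p$ for $\eta>0$.
By \cite{CL,Demni}, that equation has a unique strong solution from every point of the closed
chamber. The solution lies in the open chamber at almost every time, and its drift is locally
integrable. Girsanov's theorem adds the polynomial part up to the exit time of any ball, and
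Lemma~\ref{lem-comp} below gives pathwise uniqueness. Hence \eqref{SDEX} has a unique strong
solution, which is a Markov process, up to the limit $\zeta$ of these exit times.
The generator of $W$ is
\begin{multline}\label{generator}
\cL_\eta=\sum_a\Big(\frac{1+\eta w_a}{\theta}\,\partial_a^2
+\big(w_a^2-\tau(1+\eta w_a)\big)\partial_a\Big)\\
+\frac{c}{\theta}\sum_{a<b}\frac{2+\eta w_a+\eta w_b}{w_a-w_b}(\partial_a-\partial_b).
\end{multline}

In the next four lemmas, all solutions start at a time $\tau_0$ and are driven by the same
Brownian motions.

\begin{lem}\label{lem-comp}
If $X$ and $X'$ solve \eqref{SDEX} with the same $\eta$ and $X(\tau_0)\leq X'(\tau_0)$, then
$X\leq X'$ as long as both exist.
\end{lem}

\begin{proof}
The function $\Psi$ is concave on the open chamber. Its mixed second derivatives are nonnegative,
because $\eta/(2(r_a+r_b))\leq1/|X_a-X_b|$. The difference $Z=X-X'$ is absolutely continuous.
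At almost every time $\nabla\Psi(X)-\nabla\Psi(X')=AZ$, where the matrix $A$ is negative semidefinite
with nonnegative off-diagonal entries. Writing $Z=Z_+-Z_-$, we have
\[
\langle Z_+,AZ\rangle=\langle Z_+,AZ_+\rangle-\langle Z_+,AZ_-\rangle\leq0 .
\]
The polynomial part of the drift acts coordinatewise. So the derivative of $|Z_+|^2$ is at most
$C|Z_+|^2$ on bounded sets, and $Z_+=0$ by Gronwall's inequality.
\end{proof}

\begin{lem}\label{lem-stab}
Let $X^\eta$ solve \eqref{SDEX}, and suppose $X^\eta(\tau_0)\to X^0(\tau_0)$ as $\eta\to0$.
If $X^0$ exists on $[\tau_0,T]$, then so does $X^\eta$ for small $\eta$, and $X^\eta\to X^0$
uniformly on $[\tau_0,T]$.
\end{lem}

\begin{proof}
The terms $2/(X_a-X_b)$ do not depend on $\eta$ and form the gradient of a concave function.
So their contribution to the derivative of $|X^\eta-X^0|^2$ is nonpositive. The rest of the drift
converges to $X_a^2-\tau$ uniformly on bounded sets. Apply Gronwall's inequality up to the first time
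at which $|X^\eta-X^0|=1$.
\end{proof}

\begin{lem}\label{lem-high}
Let $T\geq\max\{1,\tau_0\}$, and let $\Omega$ be the oscillation of $\sqrt{2/\theta}\,B_1$ on
$[\tau_0,T]$. If $X_1\geq2T+1+\Omega$ at some time in $[\tau_0,T]$, then either $\zeta\leq T$ or
$W_1(T)\geq2T+1$.
\end{lem}

\begin{proof}
The sum over $b$ in \eqref{SDEX} is nonnegative for $a=1$. By \eqref{xw}, $b_\eta(\tau,x)\geq0$ for
$\tau\leq T$ and $x\geq2T+1$. Hence $X_1$ cannot fall below $2T+1$ up to time $T$, and
$W_1\geq X_1$.
\end{proof}

Write $\overline X=(X_1+\dots+X_p)/p$ and
$\beta(\tau)=\sqrt{2/\theta}\,(\overline B(\tau)-\overline B(\tau_0))$, where $\overline B$ is the
mean of the $B_a$.

\begin{lem}\label{lem-mean}
Let $h>0$ and $\eta\leq1/2$. Then $\overline X$ is bounded below on
$[\tau_0,\tau_0+h]\cap[\tau_0,\zeta)$. There is a finite random variable $K$, which does not depend
on $\eta$ or on the starting point, such that $\overline X(\tau_0+h)\geq-K$ whenever
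$\zeta>\tau_0+h$.
\end{lem}

\begin{proof}
If $r\geq1/2$ then $\eta/r\leq1$. If $r<1/2$ then $|x|>1/\eta$, so $w^2\geq x^2/4\geq2\eta$.
In both cases \eqref{xw} gives
\[
b_\eta\geq x^2/2-1-|\tau|r\geq x^2/4-C
\]
on $[\tau_0,\tau_0+h]$. The terms $2/(X_a-X_b)$ cancel in the mean. Therefore $Y=\overline X-\beta$
satisfies $Y'\geq Y^2/8-A$, where $A=C+\max\beta^2/4$. So $Y'\geq Y^2/16$ whenever $Y\leq-4\sqrt A$.
It follows that $Y$ is bounded below, and that $Y(\tau_0+h)\geq-\max\{4\sqrt A,16/h\}$.
\end{proof}

For $\eta>0$ the chamber is bounded below, and for $\eta=0$ we have Lemma~\ref{lem-mean}.
So explosion can only occur by $X_1$ becoming unbounded above. By Lemma~\ref{lem-comp},
\begin{equation}\label{monotone}
Q_\eta(\tau,w)\geq Q_\eta(\tau,w')\qquad\text{if }w\leq w'.
\end{equation}

\section{The spiked incomplete integral}\label{sec-spike}

In this section we define the deformation $V(\lambda,y)$ and derive its equation, first in $N$
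variables and then in $p$ variables. Constants in this section may depend on $n$.

\subsection{Definition and growth}

Let
\[
k(x,y)=e^{-(|x|^2+|y|^2)/2}E(x,y)
\]
be the Dunkl heat kernel. By Proposition~\ref{prop-kernel}(1),
\begin{equation}\label{heat}
D_i^yk=(x_i-y_i)k=-D_i^xk .
\end{equation}
Summing over $i$ shows that $k$ is unchanged when $x$ and $y$ are translated by the same multiple of
$(1,\dots,1)$. For a Borel set $A\subseteq\RR^N$ invariant under $\mathfrak{S}_N$, define $V_A$ by
\[
f(y)V_A(y)=\int_Af(x)k(x,y)\varpi(x)\,\dd x .
\]
The right-hand side is entire and block alternating in $y$, so $V_A$ is entire. A permutation of the
blocks multiplies $f$ and the right-hand side by the same sign, so it leaves $V_A$ unchanged.
Since $\cD f$ is block alternating of degree less than $d$, it is zero. Thus $V_{\RR^N}=1$ by
Proposition~\ref{prop-kernel}(3). Denote
\[
A_\lambda=\{x:\max_ix_i\leq\lambda\},\qquad V(\lambda,y)=V_{A_\lambda}(y),\qquad U=fV .
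\]
By translation invariance, $V(\lambda,y)=V(0,y_1-\lambda,\dots,y_N-\lambda)$. Hence $V$ is smooth in
all variables and
\begin{equation}\label{translation}
\cT U=-\partial_\lambda U .
\end{equation}

\begin{lem}\label{lem-V}
We have $V(\lambda,0)=\PP(M_n\leq\lambda)$. There are constants $C$ and $m$ such that for all real
$\lambda$ and $y\in\RR^N$,
\begin{equation}\label{V-bound}
\big|V(\lambda,y)-\chi(y_1^{\downarrow}\leq\lambda)\big|
\leq C(1+|y|)^me^{-(y_1^{\downarrow}-\lambda)^2/4},
\end{equation}
where $\chi$ is the indicator of the statement in brackets.
\end{lem}

\begin{proof}
Antisymmetrize $E(x,y)$ in $y$ within each block, and write the result as $f(y)P(x,y)$. Then
\begin{equation}\label{V-P}
V_A(y)=\int_Af(x)P(x,y)e^{-(|x|^2+|y|^2)/2}\varpi(x)\,\dd x .
\end{equation}
By Proposition~\ref{prop-kernel}(1), $P(x,0)$ is a block alternating homogeneous polynomial of
degree $d$, hence a multiple of $f(x)$. So $V_A(0)$ is proportional to the mass that \eqref{gas}
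gives to $A$. The first claim follows from $V_{\RR^N}=1$.

For $\xi,y\in\RR^n$, Harish-Chandra's formula \cite{HC} states that
\[
\frac{\det(e^{\xi_iy_j})}{\prod_{i<j}(\xi_i-\xi_j)(y_i-y_j)}
\]
is a constant times the Haar average of
$\exp\operatorname{tr}\big(\operatorname{diag}(\xi)\,u\operatorname{diag}(y)\,u^*\big)$ over
$u\in U(n)$. This trace is at most $\langle\xi^{\downarrow},y^{\downarrow}\rangle$.
Applying this to each block in Proposition~\ref{prop-kernel}(2) gives
$|P(x,y)|\leq C(1+|x|)^de^{\langle x^{\downarrow},y^{\downarrow}\rangle}$. By \eqref{V-P},
\[
|V_A(y)|\leq C\int_A(1+|x|)^me^{-|x^{\downarrow}-y^{\downarrow}|^2/2}\,\dd x
\]
for some $m$. Take $A=A_\lambda$ if $y_1^{\downarrow}>\lambda$. Otherwise take the complement of
$A_\lambda$, for which $V_A=1-V$. In both cases
$|x^{\downarrow}-y^{\downarrow}|\geq|y_1^{\downarrow}-\lambda|$ on $A$, and \eqref{V-bound} follows.
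\end{proof}

\subsection{An equation in $N$ variables}

For a polynomial $g$, denote
\[
J[g](y)=\int_{A_\lambda}g(x)k(x,y)\varpi(x)\,\dd x,
\]
so that $U=J[f]$. Operators written outside $J$ act on $y$. Put $\hat y_i=y_i+D_i$.
The next lemma shows that a factor $x_i-\lambda$ allows us to move $D_i$ through the incomplete
integral.

\begin{lem}\label{lem-parts}
For every polynomial $g$, we have $J[x_ig]=\hat y_iJ[g]$ and
\[
J[D_i(x_i-\lambda)g]=D_i(\hat y_i-\lambda)J[g],\qquad
J[(x_i-\lambda)D_ig]=(\hat y_i-\lambda)D_iJ[g].
\]
\end{lem}

\begin{proof}
The first formula is $x_ik=\hat y_ik$, which is \eqref{heat}. For smooth functions $g$ and $h$,
\[
(h\,D_ig+g\,D_ih)\varpi=\partial_i(gh\varpi)
-c\sum_{j\neq i}\frac{h\,\sigma_{ij}g+g\,\sigma_{ij}h}{x_i-x_j}\,\varpi .
\]
The $j$-th summand is locally integrable since $c>0$, and it changes sign under $\sigma_{ij}$.
So it has integral zero over $A_\lambda$, provided that it decays rapidly. Consequently
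$\int_{A_\lambda}h\,D_ig\,\varpi=-\int_{A_\lambda}g\,D_ih\,\varpi$ if moreover $gh$ vanishes on the
hyperplane $x_i=\lambda$. Apply this to the pairs $((x_i-\lambda)g,\,k)$ and
$(g,\,(x_i-\lambda)k)$, which have Gaussian decay, and use \eqref{heat}.
\end{proof}

\begin{prop}\label{prop-N}
The function $U=fV$ satisfies
\begin{equation}\label{PDE-N}
(n-1+\gamma)\,\partial_\lambda U+\Lambda U+f\sum_{i=1}^Ny_i(y_i-\lambda)\partial_iV=0 .
\end{equation}
\end{prop}

\begin{proof}
Consider the operator
\[
O=\frac12\sum_i\big(x_iD_i(x_i-\lambda)+(x_i-\lambda)D_ix_i\big)-\sum_iD_i(x_i-\lambda)D_i .
\]
The second sum commutes with $\mathfrak{S}_N$ and lowers the degree, so it annihilates $f$.
By \eqref{op1} and \eqref{f-eigen},
\[
Of=\big((n-1+\gamma)p_1-\lambda(d+N\gamma/2)\big)f .
\]
By Lemma~\ref{lem-parts} and \eqref{translation}, $J[p_1f]=(p_1+\cT)U=(p_1-\partial_\lambda)U$. Hence
\begin{equation}\label{JO1}
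J[Of]=(n-1+\gamma)(p_1-\partial_\lambda)U-\lambda(d+N\gamma/2)U .
\end{equation}

On the other hand, Lemma~\ref{lem-parts} gives $J[Of]=\hat OU$, where $\hat O$ is obtained from $O$
by replacing $x_i$ with $y_i+D_i$. In $\hat O$ the terms $D_i^3$ cancel, and so do the terms
$\lambda D_i^2$. What remains is
\[
\hat O=\sum_i\big(y_iD_iy_i+y_iD_i^2+D_i^2y_i\big)-\Lambda-\frac\lambda2\sum_i(y_iD_i+D_iy_i).
\]
By \eqref{op1} and \eqref{op2},
\[
\hat O=\Lambda+\cK+\gamma p_1-\lambda(\cE+N\gamma/2).
\]
Comparing with \eqref{JO1}, we obtain
\[
(n-1+\gamma)\partial_\lambda U+\Lambda U+\big(\cK-(n-1)p_1\big)U-\lambda(\cE-d)U=0 .
\]
This is \eqref{PDE-N}, by \eqref{f-eigen}.
\end{proof}

\subsection{Reduction to $p$ variables}

Let $s_a$ be the first variable $y_i$ of the block $I_a$. Let $z$ denote the other $N'=p(n-1)$
variables, and let $z^a$ denote those in $I_a$. Define
\[
F(\lambda,s)=V(\lambda,y)\big|_{z=0}.
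\]
Since $V$ is invariant under permutations of the blocks, $F$ is symmetric in $s=(s_1,\dots,s_p)$.
The following proposition is the key to both theorems.

\begin{prop}\label{prop-PDE}
With $\partial_a=\partial/\partial s_a$, we have
\begin{equation}\label{PDE}
\theta\,\partial_\lambda F
+\sum_{a=1}^p\Big(s_a\partial_a^2+(\theta n+s_a^2-\lambda s_a)\partial_a\Big)F
+c\sum_{a<b}\frac{s_a+s_b}{s_a-s_b}(\partial_a-\partial_b)F=0 .
\end{equation}
\end{prop}

\begin{proof}
By continuity we may assume that the $s_a$ are distinct and nonzero. We expand \eqref{PDE-N} as a
power series in $z$, and write $[\,\cdot\,]_e$ for the homogeneous part of degree $e$ in $z$.
Let $g(z)$ be the product of the Vandermonde determinants of $z^1,\dots,z^p$. It has degree
$d'=N'(n-2)/2$. Then $U$ has order at least $d'$ in $z$, and
\[
[U]_{d'}=g\,\widetilde F,\qquad \widetilde F=(s_1\cdots s_p)^{n-1}F .
\]
According to \eqref{op3}, write $\Lambda=\Lambda_z+\Lambda_s+\Lambda_{sz}$. Here $\Lambda_z$ and
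$\Lambda_s$ are the operators \eqref{op3} in the variables $z$ and $s$ respectively, and
$\Lambda_{sz}$ collects the pairs formed by one $s_a$ and one $z_j$. We compute the part of degree
$d'$ for each of them.

\emph{The operator $\Lambda_z$.} Let $\nu=n-1+c(N'-1)$. We claim that
\begin{equation}\label{Lz}
[\Lambda_zU]_{d'}=\nu\,[\cT_zU]_{d'}=-\nu g\Big(\partial_\lambda+\sum_a\partial_a\Big)\widetilde F .
\end{equation}
The second equality is \eqref{translation}. The first is trivial for $n=1$, so let $n\geq2$.
Since $[U]_{d'+1}$ is alternating in each $z^a$, it is a linear combination of the polynomials
$g\,p_1(z^a)$, with coefficients depending on $\lambda$ and $s$. The polynomial
$\Lambda_z\big(g\,p_1(z^a)\big)$ is alternating in each block and has degree $d'$, so it is a
multiple of $g$. By symmetry, the multiple does not depend on $a$. Now $\Lambda_zg=0$, and
\eqref{op3} gives
\[
[\Lambda_z,p_1(z)]=2\cE_z+N'\big(1+c(N'-1)\big).
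\]
Hence $\Lambda_z(g\,p_1(z))=N'\nu g$, and so
\[
\Lambda_z\big(g\,p_1(z^a)\big)=(n-1)\nu g=\nu\,\cT_z\big(g\,p_1(z^a)\big).
\]
This proves \eqref{Lz}.

\emph{The operator $\Lambda_{sz}$.} Let $\sigma$ interchange $s_a$ and $z_j$. If $z_j$ belongs to
$z^a$, then $\sigma U=-U$. Otherwise, one of the $p$ Vandermonde factors of $\sigma f$ contains $n$
of the variables $z$, one contains $n-2$, and the others contain $n-1$. Then $\sigma f$ has order
$d'+1$ in $z$, and so $[\sigma U]_e=0$ for $e\leq d'$. The coefficients of $\Lambda_{sz}$ are
analytic at $z=0$. Therefore
\begin{align}
[\Lambda_{sz}U]_{d'}
&=g\sum_a\Big(2cN'\partial_a-\frac{c}{s_a}\big(2d'+N'+n-1\big)\Big)\widetilde F\nonumber\\
&=g\sum_a\Big(2cN'\partial_a-\frac{c(n-1)(N'+1)}{s_a}\Big)\widetilde F .\label{Lsz}
\end{align}

\emph{The operator $\Lambda_s$.} Since $\widetilde F$ is symmetric, the exchange terms vanish and
\begin{equation}\label{Ls}
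[\Lambda_sU]_{d'}=g\bigg(\sum_a(s_a\partial_a^2+\partial_a)
+2c\sum_{a<b}\frac{s_a\partial_a-s_b\partial_b}{s_a-s_b}\bigg)\widetilde F .
\end{equation}

Now substitute \eqref{Lz}--\eqref{Ls} into \eqref{PDE-N}. The coefficient of
$\partial_\lambda\widetilde F$ is $n-1+\gamma-\nu=\theta$. Writing $m=n-1$ and $e=c(N'+1)$, we get
\begin{multline*}
\bigg(\theta\partial_\lambda+\sum_a\Big(s_a\partial_a^2+(1-m+e)\partial_a-\frac{me}{s_a}\Big)
+2c\sum_{a<b}\frac{s_a\partial_a-s_b\partial_b}{s_a-s_b}\bigg)\widetilde F\\
+(s_1\cdots s_p)^m\sum_as_a(s_a-\lambda)\partial_aF=0 .
\end{multline*}
Next we move $(s_1\cdots s_p)^m$ to the left. This does not change the sum over $a<b$.
The coefficient of $1/s_a$ becomes $m(m-1)+m(1-m+e)-me=0$, and the coefficient of $\partial_a$
becomes $1+m+e=\theta n-c(p-1)$. Finally,
\[
2\,\frac{s_a\partial_a-s_b\partial_b}{s_a-s_b}
=\frac{s_a+s_b}{s_a-s_b}(\partial_a-\partial_b)+\partial_a+\partial_b,
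\]
and \eqref{PDE} follows.
\end{proof}

\section{A uniform estimate for the explosion probability}\label{sec-uniform}

In this section we show that the particles of \eqref{SDE} avoid the unstable zero of their drift,
and that the position of $W_1$ relative to this zero decides the explosion. No constant in this
section depends on $\eta\in[0,1]$.

For $\tau\geq1$, factor
\[
w^2-\tau(1+\eta w)=(w-u)(w+v),\qquad u=u_\eta(\tau)>0,\quad v>0 .
\]
Then $uv=\tau$ and $u-v=\eta\tau$. Hence
\begin{equation}\label{uv}
v\leq\sqrt\tau\leq u\leq2\tau,\qquad 0<u'=\frac{1+\eta u}{u+v}\leq\frac{1+\eta u}{u}\leq2 .
\end{equation}
Denote $G(Y)=e^{-Y^2/2}$ and
\[
\kappa=\frac{1}{400\theta},\qquad k=\frac{\kappa}{32\theta},\qquad T_0=\frac4\kappa,\qquad
H(\tau,w)=\sum_{a=1}^pG\big(\sqrt\kappa\,(w_a-u)\big).
\]

\begin{lem}\label{lem-Lyap}
There is a constant $C_0$ such that
$(\partial_\tau+\cL_\eta)H\leq-kH+C_0e^{-2k\tau}$ for $\tau\geq T_0$ and $w$ in the open chamber.
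\end{lem}

\begin{proof}
We first show that for $Y\neq Z$,
\begin{equation}\label{divdiff}
\frac{G'(Y)-G'(Z)}{Y-Z}\leq6\,\frac{(|Y|+Y^2)G(Y)+(|Z|+Z^2)G(Z)}{1+|Y-Z|}.
\end{equation}
For $|Y-Z|\geq1/2$ this follows from $|G'(Y)|=|Y|G(Y)$. For $|Y-Z|<1/2$, the left-hand side equals
$(\xi^2-1)G(\xi)$ for some $\xi$ between $Y$ and $Z$. We may assume that $|\xi|>1$ and
$|Y|\leq|Z|$. Then $|Y|\leq|\xi|\leq2|Y|$, so the left-hand side is at most $4Y^2G(Y)$.
This proves \eqref{divdiff}.

Put $Y_a=\sqrt\kappa\,(w_a-u)$ and $\rho_a=1+\eta w_a\geq0$. We have
\[
\rho_a+\rho_b\leq(2\rho_a+\eta\kappa^{-1/2})(1+|Y_a-Y_b|)
\]
and $c(p-1)<\theta$. So \eqref{generator} and \eqref{divdiff} give
$(\partial_\tau+\cL_\eta)H\leq\sum_aR_aG(Y_a)$, where, dropping the index $a$,
\[
R=\frac{\kappa\rho}{\theta}(Y^2-1)-(w+v)Y^2+\sqrt\kappa\,u'|Y|
+6\kappa\big(2\rho+\eta\kappa^{-1/2}\big)(|Y|+Y^2).
\]

Suppose $w\geq u/2$. Then $w\geq\kappa^{-1/2}$, because $\tau\geq T_0$. It follows that
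$1\leq\rho\leq2w$ and $\eta\kappa^{-1/2}\leq\rho$. By \eqref{uv},
$u'\leq2\rho/u\leq\sqrt\kappa\,\rho$. Hence
\[
R\leq\kappa\rho\Big(-\frac1\theta+19|Y|+19Y^2\Big)-\frac{\rho Y^2}{2}
\leq-\frac{\kappa\rho}{2\theta}+\Big(200\theta\kappa-\frac12\Big)\rho Y^2\leq-k .
\]

Suppose $w<u/2$. Then $Y^2\geq\kappa\tau/4\geq1$, and each of $u$, $v$, $|w|$, $\rho$ is at most
$C|Y|$. Hence
\[
(R+k)G(Y)\leq C|Y|^3G(Y)\leq Ce^{-Y^2/4}\leq Ce^{-2k\tau}.
\]
The two cases together prove the lemma.
\end{proof}

For the solution started from $w$ at time $\tau_0$, define the finite-time probability
\[
Q_\eta^T(\tau_0,w)=\PP\big(\zeta>T,\ W_1(T)<u_\eta(T)\big).
\]

\begin{prop}\label{prop-decide}
Let $T_1\geq T_0$. There is a constant $C_1$ such that for all $\eta\in[0,1]$, all starting points
$w$ and all $\tau_0\leq T_1\leq T$,
\begin{align}
\EE\big[H(T,W(T));\ \zeta>T\big]&\leq C_1e^{-kT},\label{EH}\\
\big|Q_\eta(\tau_0,w)-Q_\eta^T(\tau_0,w)\big|&\leq C_1e^{-kT}.\label{decide}
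\end{align}
Moreover, there is a constant $C$ such that
\begin{equation}\label{tail}
1-Q_\eta(\tau_0,w)\leq Ce^{-k\tau_0}\qquad\text{if $\tau_0\geq T_0$ and $w_1\leq0$.}
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lem-Lyap}, It\^o's formula and Fatou's lemma, the process
\[
Z(\tau)=\Big(e^{k\tau}H(\tau,W(\tau))+\frac{C_0}{k}e^{-k\tau}\Big)\chi(\tau<\zeta)
\]
is a nonnegative supermartingale for $\tau\geq\max\{\tau_0,T_0\}$. Since $H\leq p$, we have
$Z(T_1)\leq C_1:=pe^{kT_1}+C_0/k$. This gives \eqref{EH}. By the maximal inequality, the event
\[
\mathcal B=\{H(\tau,W(\tau))\geq1\text{ for some }\tau\in[T,\zeta)\}
\]
has probability at most $C_1e^{-kT}$. Also $Z$ is almost surely bounded, so
$H(\tau,W(\tau))\to0$ almost surely on $\{\zeta=\infty\}$.

Suppose that $\zeta>T$ and that $\mathcal B$ does not occur. Then $W_1-u$ does not vanish on
$[T,\zeta)$. If it is negative, then $W_1$ is bounded above on bounded intervals, so $\zeta=\infty$.
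To prove \eqref{decide}, it remains to show that almost surely $\zeta<\infty$ if it is positive.

Assume instead that $\zeta=\infty$. Since $H\to0$, we have $W_1-u\to+\infty$. By \eqref{SDEX}, the
drift of $X_1$ is at least
\begin{equation}\label{top-drift}
\big((W_1-u)(W_1+v)-1\big)/r_1 .
\end{equation}
For large $\tau$ this is at least $W_1/r_1\geq X_1/2$, which tends to infinity. As
$B_1(\tau)=o(\tau)$, it follows that $X_1/\tau\to\infty$. So eventually $W_1\geq2u$ by \eqref{uv},
and then \eqref{top-drift} is at least $W_1^2/(4r_1)\geq X_1^2/4$ by \eqref{xw}.
Thus $Y=X_1-\sqrt{2/\theta}\,B_1$ is eventually positive and satisfies $Y'\geq Y^2/16$. Such a
function becomes infinite in finite time, a contradiction.

Finally, let $\tau_0\geq T_0$ and $w_1\leq0$. Then $H(\tau_0,w)\leq pe^{-\kappa\tau_0/2}$, so
$Z(\tau_0)\leq p+C_0/k$. Explosion requires $W_1$ to cross $u$, and at that time
$Z\geq e^{k\tau_0}$. The maximal inequality gives \eqref{tail}.
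\end{proof}

\section{Proof of Theorem~\ref{thm-exact}}\label{sec-proof1}

In this section $n$ is fixed, and constants may depend on it. Let $\eta=n^{-1/3}$ and
$\omega=\sqrt{\theta n}$, so that $\omega^2\eta^3=\theta$ and $\omega\eta\geq1$. Define
\[
\varphi(\tau,w)=F(\lambda,s),\qquad\text{where}\quad
\lambda=\omega(2+\eta^2\tau),\quad s_a=\omega(1+\eta w_a).
\]
The events $\{M_n\leq\lambda\}$ and $\{\xi_n\leq\tau\}$ coincide. So by Lemma~\ref{lem-V},
\[
\varphi(\tau,-\eta^{-1}\one)=\PP(\xi_n\leq\tau).
\]
It therefore suffices to prove that $\varphi=Q_\eta$ on the whole chamber.

We have $\theta n+s_a^2-\lambda s_a=\omega^2\eta^2\big(w_a^2-\tau(1+\eta w_a)\big)$.
Substituting into \eqref{PDE} and dividing by $\omega\eta$ gives
\begin{equation}\label{harmonic}
(\partial_\tau+\cL_\eta)\varphi=0 .
\end{equation}
On the chamber we have $s_1\geq\dots\geq s_p\geq0$ and $s_1-\lambda=\omega\eta(w_1-u_*)$, where
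$u_*=\eta^{-1}+\eta\tau$. Hence \eqref{V-bound} implies
\begin{equation}\label{phi-bound}
\big|\varphi(\tau,w)-\chi(w_1\leq u_*)\big|\leq C(1+|\tau|)^me^{-(w_1-u_*)^2/8}.
\end{equation}
In particular, when $\tau$ stays in a bounded interval, $\varphi$ is bounded and tends to $0$
uniformly as $w_1\to\infty$.

Start $W$ from $w$ at time $\tau_0$, and let $\zeta_M$ be the first time at which $W_1\geq M$.
By \eqref{harmonic} and It\^o's formula, $\varphi(\tau,W(\tau))$ stopped at $\min\{\zeta_M,T\}$ is a
bounded martingale. Letting $M\to\infty$ yields
\begin{equation}\label{stopped}
\varphi(\tau_0,w)=\EE\big[\varphi(T,W(T));\ \zeta>T\big].
\end{equation}

For $\tau\geq1$ we have $u_*-u=\eta^{-1}-v$, which lies in $[0,\eta^{-1}]$ because
$v=\tau/u\leq\eta^{-1}$. Since $\kappa\leq1/8$, it follows from \eqref{phi-bound} that
\[
\big|\varphi(T,w)-\chi(w_1<u_\eta(T))\big|\leq C(1+T)^mH(T,w)\qquad\text{for }T\geq1 .
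\]
By \eqref{stopped}, \eqref{EH} and \eqref{decide},
\[
\big|\varphi(\tau_0,w)-Q_\eta(\tau_0,w)\big|\leq C(1+T)^me^{-kT}
\]
for all large $T$. Letting $T\to\infty$ completes the proof of Theorem~\ref{thm-exact}.

\section{Proof of Theorem~\ref{thm-limit}}\label{sec-proof2}

By \eqref{monotone}, the limit $\Phi=\Phi_{p,c}$ exists and
\[
\Phi(\tau)=\sup_wQ_0(\tau,w).
\]
The tail bound in Theorem~\ref{thm-limit} follows from Theorem~\ref{thm-exact} and \eqref{tail},
after enlarging $C$ to cover $\tau<T_0$. The rest of the theorem follows from the next three lemmas.

\begin{lem}\label{lem-Phi}
The function $\Phi$ is continuous. It tends to $1$ as $\tau\to\infty$ and to $0$ as
$\tau\to-\infty$.
\end{lem}

\begin{proof}
The limit at $+\infty$ follows from \eqref{tail}.

Start \eqref{SDE0} at a time $\tau\leq-1$. With the notation of Lemma~\ref{lem-mean}, the function
$Y=\overline X-\beta$ satisfies $Y'\geq Y^2/2+A$ on $[\tau,\tau+1]$, where
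$A=|\tau|-1-\max\beta^2$. If $A>2\pi^2$, then $Y$ becomes infinite within this interval, whatever its
initial value. The law of $\max\beta^2$ does not depend on $\tau$. Hence $\Phi(\tau)\to0$ as
$\tau\to-\infty$.

Let $0<h\leq1$. After a shift of time, the solution of \eqref{SDE0} started at $\tau+h$ is the
solution started at $\tau$ and driven by the paths $t\mapsto B_a(t)-h\sqrt{\theta/2}\,t$.
By the Cameron--Martin theorem, this changes the law of the increments of the driving paths on
$[\tau,T]$ by at most $h\sqrt{p\theta(T-\tau)}$ in total variation. We also have $u_0(T)=\sqrt T$,
and $H(T,w)\geq1/2$ if $\sqrt T\leq w_1\leq\sqrt{T+h}$. So \eqref{EH} gives
\[
\big|Q_0^{T+h}(\tau+h,w)-Q_0^T(\tau,w)\big|\leq h\sqrt{p\theta(T-\tau)}+2C_1e^{-kT}.
\]
Using \eqref{decide} and taking the supremum over $w$, we obtain
\[
|\Phi(\tau+h)-\Phi(\tau)|\leq h\sqrt{p\theta(T-\tau)}+4C_1e^{-kT}
\]
for all large $T$, locally uniformly in $\tau$. Thus $\Phi$ is continuous.
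\end{proof}

\begin{lem}\label{lem-fixed}
For fixed $\tau$ and $w$, we have $Q_\eta(\tau,w)\to Q_0(\tau,w)$ as $\eta\to0$.
\end{lem}

\begin{proof}
Fix a large $T$, and drive all solutions by the same Brownian motions. Let $\chi_\eta$ be the
indicator of the event that defines $Q_\eta^T(\tau,w)$. Note that $u_\eta(T)\to\sqrt T$.

If $X^0$ exists on $[\tau,T]$ and $X_1^0(T)\neq\sqrt T$, then $\chi_\eta\to\chi_0$ by
Lemma~\ref{lem-stab}. If $X^0$ explodes by time $T$, then $X_1^0$ exceeds $2T+2+\Omega$ before it
explodes. By Lemma~\ref{lem-stab}, $X_1^\eta$ exceeds $2T+1+\Omega$ at the same time for small
$\eta$. Then $\chi_\eta=0=\chi_0$ by Lemma~\ref{lem-high} and \eqref{uv}. The remaining event, on
which $X_1^0(T)=\sqrt T$, has probability at most $C_1e^{-kT}$ by \eqref{EH}.

Together with \eqref{decide}, this gives
\[
\limsup_{\eta\to0}|Q_\eta(\tau,w)-Q_0(\tau,w)|\leq3C_1e^{-kT}.
\]
Now let $T\to\infty$.
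\end{proof}

It remains to move the starting point to the bottom of the chamber.

\begin{lem}\label{lem-entrance}
For all real $\tau$ and all $h>0$,
\[
\Phi(\tau)\leq\liminf_{\eta\to0}Q_\eta(\tau,-\eta^{-1}\one)
\leq\limsup_{\eta\to0}Q_\eta(\tau,-\eta^{-1}\one)\leq\Phi(\tau+h).
\]
\end{lem}

\begin{proof}
For fixed $w$ and small $\eta$, \eqref{monotone} gives
$Q_\eta(\tau,-\eta^{-1}\one)\geq Q_\eta(\tau,w)$. So the first inequality follows from
Lemma~\ref{lem-fixed}.

For the last inequality, let $\delta>0$. Choose $T$ so large that the error in \eqref{decide} is at
most $\delta/2$ for solutions started at time $\tau+h$. By Lemma~\ref{lem-high}, there is then an
$M>0$ with the following property for all $\eta$: if $X_1(\tau+h)\geq M$, then the conditional
probability of $\zeta=\infty$ is at most $\delta$. By Lemma~\ref{lem-mean}, there is a number $K>0$
such that for all $\eta\leq1/2$, the solution started at time $\tau$ satisfies
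\[
\PP\big(\zeta>\tau+h,\ \overline X(\tau+h)<-K\big)\leq\delta .
\]
If $X_1<M$ and $\overline X\geq-K$, then $W_p\geq X_p\geq-K'$, where $K'=pK+(p-1)M$.
By the Markov property at time $\tau+h$ and \eqref{monotone},
\[
Q_\eta(\tau,-\eta^{-1}\one)\leq2\delta+Q_\eta(\tau+h,-K'\one)
\]
for small $\eta$. By Lemma~\ref{lem-fixed}, the upper limit of the right-hand side is at most
$2\delta+\Phi(\tau+h)$. Since $\delta$ is arbitrary, the lemma follows.
\end{proof}

Lemma~\ref{lem-entrance} shows in particular that $\Phi$ is nondecreasing. So $\Phi$ is a continuous
distribution function by Lemma~\ref{lem-Phi}. Letting $h\to0$ in Lemma~\ref{lem-entrance} and using
Theorem~\ref{thm-exact}, we obtain $\PP(\xi_n\leq\tau)\to\Phi(\tau)$ for all $\tau$.
This completes the proof of Theorem~\ref{thm-limit}.

\begin{thebibliography}{99}

\bibitem{BF2}
T. H. Baker and P. J. Forrester, \emph{The Calogero--Sutherland model and polynomials with
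prescribed symmetry}, Nuclear Phys. B 492 (1997), 682--716.

\bibitem{BF}
T. H. Baker and P. J. Forrester, \emph{Generalizations of the $q$-Morris constant term identity},
J. Combin. Theory Ser. A 81 (1998), 69--87.

\bibitem{BV1}
A. Bloemendal and B. Vir\'ag, \emph{Limits of spiked random matrices I},
Probab. Theory Related Fields 156 (2013), 795--825.

\bibitem{BV2}
A. Bloemendal and B. Vir\'ag, \emph{Limits of spiked random matrices II},
Ann. Probab. 44 (2016), 2726--2769.

\bibitem{CL}
E. C\'epa and D. L\'epingle, \emph{Diffusing particles with electrostatic repulsion},
Probab. Theory Related Fields 107 (1997), 429--449.

\bibitem{Demni}
N. Demni, \emph{Radial Dunkl processes: existence, uniqueness and hitting time},
C. R. Math. Acad. Sci. Paris 347 (2009), 1125--1128.

\bibitem{DE}
I. Dumitriu and A. Edelman, \emph{Matrix models for beta ensembles},
J. Math. Phys. 43 (2002), 5830--5847.

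\bibitem{Dunkl1}
C. F. Dunkl, \emph{Differential-difference operators associated to reflection groups},
Trans. Amer. Math. Soc. 311 (1989), 167--183.

\bibitem{Dunkl2}
C. F. Dunkl, \emph{Integral kernels with reflection group invariance},
Canad. J. Math. 43 (1991), 1213--1227.

\bibitem{For}
P. J. Forrester, \emph{Normalization of the wave function for the Calogero--Sutherland model with
internal degrees of freedom}, Internat. J. Modern Phys. B 9 (1995), 1243--1261.

\bibitem{FW}
P. J. Forrester and S. O. Warnaar, \emph{The importance of the Selberg integral},
Bull. Amer. Math. Soc. (N.S.) 45 (2008), 489--534.

\bibitem{HC}
Harish-Chandra, \emph{Differential operators on a semisimple Lie algebra},
Amer. J. Math. 79 (1957), 87--120.

\bibitem{HJZ}
R. Z. Huang, W. Jiang and Y. Zhou, \emph{An AFLT-type generalization of the $q$-Baker--Forrester
ex-conjecture}, arXiv:2609.05836.

\bibitem{KNPV}
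G. K\'arolyi, Z. L. Nagy, F. V. Petrov and V. Volkov, \emph{A new approach to constant term
identities and Selberg-type integrals}, Adv. Math. 277 (2015), 252--282.

\bibitem{RRV}
J. A. Ram\'irez, B. Rider and B. Vir\'ag, \emph{Beta ensembles, stochastic Airy spectrum, and a
diffusion}, J. Amer. Math. Soc. 24 (2011), 919--944.

\bibitem{RV}
B. Rider and B. Valk\'o, \emph{Solvable families of random block tridiagonal matrices},
SIGMA 22 (2026), 049; arXiv:2412.04579.

\bibitem{Ros1}
M. R\"osler, \emph{Positivity of Dunkl's intertwining operator}, Duke Math. J. 98 (1999), 445--463.

\bibitem{Ros2}
M. R\"osler, \emph{Dunkl operators: theory and applications}, in Orthogonal Polynomials and Special
Functions, Lecture Notes in Math. 1817, Springer, 2003, pp. 93--135.

\bibitem{Rum}
I. Rumanov, \emph{Beta ensembles, quantum Painlev\'e equations and isomonodromy systems},
Contemp. Math. 651 (2015), 125--155.

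\bibitem{Selberg}
A. Selberg, \emph{Bemerkninger om et multipelt integral}, Norsk Mat. Tidsskr. 26 (1944), 71--78.

\bibitem{TW1}
C. A. Tracy and H. Widom, \emph{Level-spacing distributions and the Airy kernel},
Comm. Math. Phys. 159 (1994), 151--174.

\bibitem{TW2}
C. A. Tracy and H. Widom, \emph{On orthogonal and symplectic matrix ensembles},
Comm. Math. Phys. 177 (1996), 727--754.

\bibitem{XZ}
G. Xin and Y. Zhou, \emph{Symmetric function generalizations of the $q$-Baker--Forrester
ex-conjecture and Selberg-type integrals}, arXiv:2210.13469.

\bibitem{Zhou}
Y. Zhou, \emph{A proof of the multi-component $q$-Baker--Forrester conjecture}, preprint, 2025.

\end{thebibliography}
\end{document}
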